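\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\ \rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{knownlemma}{Lemma}
\renewcommand{\theknownlemma}{\Alph{knownlemma}}

\begin{document}
\title{The last two cases of Seymour's problem\\ on openly disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite directed graph in which every vertex has indegree and outdegree $r$. Seymour asked whether some vertex of $\Gamma$ lies on $r$ directed cycles, no two of which have another vertex in common. The answer was known except for $r=4$ and $r=5$.

We prove that the answer is yes for $r=4$, and we give a counterexample on $38$ vertices for $r=5$. Hence the answer is yes exactly when $r\le 4$.
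\end{abstract}

\section{Introduction}

Let $\Gamma=(V,E)$ be a finite directed graph without loops or parallel arcs, and let $v\in V$. Directed cycles through $v$ are {\em openly disjoint} if any two of them meet only in $v$. Cycles of length two are allowed. Let $c(v)$ be the largest number of such cycles. The graph $\Gamma$ is {\em $r$--regular} if all its indegrees and outdegrees are equal to $r$. Put
$$c_r=\min\Big\{\max_{v\in V}c(v)\ :\ \Gamma \mbox{ is $r$--regular}\Big\}.$$

Seymour asked in 2005 whether $c_r=r$, see \cite{mader1}. For a given $r$, this equality implies the conjecture of Behzad, Chartrand and Wall \cite{bcw} that an $r$--regular graph of girth $g$ has at least $r(g-1)+1$ vertices. It also implies the conjecture of Ho\`ang and Reed \cite{hr} for $r$--regular graphs.

Clearly $c_1=1$, and a result of Thomassen \cite{th1} gives $c_2=2$. Regularity is essential beyond this point: Thomassen constructed in \cite{th2} graphs with arbitrarily large minimum indegree and outdegree in which $c(v)\le 2$ for all $v$.

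Mader proved in \cite{mader1} that $c_3=3$ and that $c_r<r$ for $r\ge 8$. In the same paper he answered the question positively for strongly $(r-2)$--connected graphs and for vertex-transitive graphs. Hamidoune \cite{ham} gave another proof in the vertex-transitive case. For strongly $(r-1)$--connected graphs with $r\ge 3$, Yu, Lai and Zhang \cite{ylz} showed that at least four vertices satisfy $c(v)=r$.

Without any connectivity assumption, Mader \cite{mader2} obtained $c_r\ge 4$ for $r\ge 7$. Steiner \cite{steiner} proved that $\lceil 3r/22\rceil\le c_r\le 7\lceil r/8\rceil$. Chen, Wu and Chen \cite{cwc} found counterexamples for $r=6$ and $r=7$, and sharpened these bounds to
$$\lceil r/6\rceil\le c_r\le 5\lceil r/6\rceil .$$
The cases $r=4$ and $r=5$ are stated as open in \cite{steiner,cwc,ylz}.

Our main result is
$$c_4=c_5=4.$$
With the results above, it shows that $c_r=r$ if and only if $r\le 4$. It also gives $4\le c_r\le 4\lceil r/5\rceil$ for all $r\ge 4$.

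By Mader's connectivity result, the difficulty for $r=4$ comes from cut vertices. We keep a smallest side of such a vertex and obtain a $2$--connected graph with a few vertices of smaller degree. Most of the work consists in showing that these vertices do no harm. For $r=5$ they do, and our counterexample consists of two copies of a graph with two such vertices.

\section{Some notation}

From now on, graphs, paths and cycles are directed. Let $\Gamma=(V,E)$ be a graph and let $X\subset V$. The set formed by $X$ and the out-neighbours of its vertices is denoted by $N(X)$. We put
$$\partial (X)=N(X)\setminus X,\qquad d(X)=|\partial (X)|.$$
We omit braces for singletons, so that $d(x)$ is the outdegree of $x$. Reversing all arcs gives the graph $\Gamma^-$. Notions referring to $\Gamma^-$ are called {\em negative}, and we write $N^-,\partial^-,d^-$. No arc goes from $X$ to $V\setminus N(X)$, and therefore
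\begin{equation}\label{dual}
\partial^-(V\setminus N(X))\subset \partial (X).
\end{equation}

We shall use the following standard inequality many times.

\begin{knownlemma}\label{sub} {\rm (see \cite{ham})}
For all $X,Y\subset V$,
$$d(X\cup Y)+d(X\cap Y)\le d(X)+d(Y).$$
\end{knownlemma}

\begin{proof}
We have $N(X\cup Y)=N(X)\cup N(Y)$ and $N(X\cap Y)\subset N(X)\cap N(Y)$. Take cardinalities and use $d(Z)=|N(Z)|-|Z|$.
\end{proof}

The graph $\Gamma$ is {\em $k$--connected} if $|V|>k$ and $N(X)=V$ for every nonempty $X$ with $d(X)<k$. This is the usual strong $k$--connectivity. By (\ref{dual}), it holds for $\Gamma$ if and only if it holds for $\Gamma^-$. In a $2$--connected graph,
\begin{equation}\label{two}
X\neq\emptyset \ \mbox{ and }\ d(X)\le 1\quad\Longrightarrow\quad |V\setminus X|\le 1 .
\end{equation}

As in \cite{ham}, a {\em $v$--Moser set} is a set $K$ that contains $v$ and no in-neighbour of $v$. Every cycle through $v$ then meets $\partial(K)$. Conversely, if $C\subset V\setminus\{v\}$ meets every cycle through $v$, then the vertices reachable from $v$ in $\Gamma-C$ form a $v$--Moser set $K$ with $\partial(K)\subset C$. By Menger's Theorem, $c(v)$ is the least value of $d(K)$ over the $v$--Moser sets $K$.

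We call $v$ {\em thin} if $c(v)\le 3$. A {\em $v$--trap} is a $v$--Moser set $K$ with $d(K)\le 3$. Thus $v$ is thin if and only if there is a $v$--trap. Given a $v$--trap $K$, put
$$K^*=(V\setminus N(K))\cup\{v\}.$$
No arc goes from $K$ to $K^*$. Hence $K^*$ is a negative $v$--trap, with
\begin{equation}\label{star}
\partial^-(K^*)\subset\partial(K),\qquad N^-(K^*)\cap K=\{v\}.
\end{equation}

\section{Cells and fragments}

A {\em cell} is a nonempty set $A$ with $d(A)\le 3$ which is minimal for inclusion. A {\em fragment} is a nonempty set $X$ with $d(X)\le 2$ and $N(X)\ne V$. An {\em end} is a fragment which is minimal for inclusion.

Cells and ends induce strongly connected subgraphs, since the boundary of a terminal strong component of a set is contained in the boundary of that set. A cell with at least two vertices will be called {\em proper}. The other cells are the vertices of outdegree at most $3$. A proper cell $A$ has $d(A)=3$, because deleting a vertex increases $d$ by at most one.

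In the next two lemmas we compare traps with other sets of small boundary. This technique is due to Mader \cite{mader1}; see also \cite{ham} and \cite[Lemma 2.6]{ylz}.

\begin{lemma}\label{cell}
Let $A$ be a proper cell and let $v\in A$.
\begin{itemize}
\item[(i)] If $K$ is a $v$--trap, then $d(A\cup K)\le 2$.
\item[(ii)] Let $L$ be a negative $v$--trap such that $L\setminus\{v\}$ contains no negative fragment. Then $|N^-(L)\setminus A|\le 2$. In particular, $|B|<|A|$ for every proper negative cell $B\subset L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a $v$--trap. Since $v$ has an in-neighbour in $A$, the set $A\cap K$ is a nonempty proper subset of $A$. Thus $d(A\cap K)\ge 4$, and (i) follows from Lemma \ref{sub}.

For (ii), put $C=\partial^-(L)$ and $K=(V\setminus N^-(L))\cup\{v\}$. By (\ref{star}) applied to $\Gamma^-$, the set $K$ is a $v$--trap and $N(K)\subset K\cup C$. Put $Q=L\setminus N(A)$. Then $V\setminus Q$ is the union of $N(A)$ and $K\cup C$, and both of these sets contain $N(A\cap K)$. Hence
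$$|V|-|Q|\le (|A|+3)+(|K|+3)-(|A\cap K|+4)=|A\cup K|+2 .$$
The set $R=N^-(L)\setminus A$ is the complement of $A\cup K$, so $|R|\le |Q|+2$. Also $N^-(Q)\subset R$. If $Q$ were nonempty, it would be a negative fragment contained in $L\setminus\{v\}$. Therefore $Q=\emptyset$ and $|R|\le 2$. Finally, $|B|+3=|N^-(B)|\le |A|+2$.
\end{proof}

Suppose that $\Gamma$ is $2$--connected and let $X$ be a fragment. Then $d(X)=2$ and $|V|\ge |X|+3$. We say that a set $L$ is {\em close} to $X$ if
$$|N^-(L)\setminus X|\le 1 .$$
In this case $L$ has at most one vertex outside $X$, and all in-neighbours of that vertex lie in $X$. In particular, $L\subset N(X)$.

\begin{lemma}\label{dich}
Let $X$ be a fragment of a $2$--connected graph and let $v\in X$ be thin. Then there is a $v$--trap contained in $X$ or a negative $v$--trap close to $X$.
\end{lemma}

\begin{proof}
Take a $v$--trap $K$. If $d(X\cup K)\ge 2$, then $X\cap K$ is a $v$--trap by Lemma \ref{sub}. Otherwise $|V\setminus (X\cup K)|\le 1$ by (\ref{two}), and $K^*$ is close to $X$ by (\ref{star}).
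\end{proof}

Lemma \ref{cell} is enough when there are no fragments. Part (i) of the next lemma is a special case of a result of Mader \cite{mader1}.

\begin{lemma}\label{three}
Let $\Gamma$ be a $3$--connected graph.
\begin{itemize}
\item[(i)] If all indegrees and outdegrees are at least $4$, then at least two vertices are not thin.
\item[(ii)] If at most one vertex has outdegree $3$ and at most one vertex has indegree $3$, then some vertex is not thin.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a counterexample to (i) or (ii). Choose a thin vertex $v$. If there is a vertex of outdegree $3$, we are in case (ii), and we choose $v$ among its out-neighbours. A $v$--trap then contains no vertex of outdegree $3$, so it contains a proper cell.

Among all proper cells of $\Gamma$ and of $\Gamma^-$, let $A$ have the least size. By symmetry we may assume that $A$ is a cell of $\Gamma$. It contains a thin vertex. For each thin $v\in A$, take a negative $v$--trap $L_v$. By Lemma \ref{cell}(ii), we have $|N^-(L_v)\setminus A|\le 2$, and $L_v$ contains no proper negative cell. Hence $L_v$ contains a vertex $w$ of indegree $3$. This proves (i).

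In case (ii), the vertex $w$ is the same for all $v\in A$. As $|N^-(w)\setminus A|\le 2$, it has an in-neighbour $u\in A$. But $L_u$ contains no out-neighbour of $u$, a contradiction.
\end{proof}

\section{The ends}

Throughout this section, $\Gamma$ is a $2$--connected graph with at most one vertex of outdegree $2$ and at most one vertex of indegree $2$. These assumptions also hold for $\Gamma^-$.

Given an end $X$ and a set $W\subset V$, we call a vertex $v\in X$ {\em inner} if $X$ contains a $v$--trap. We call it {\em outer} if $W$ contains a negative $v$--trap close to $X$. A vertex may be both.

\begin{proposition}\label{key}
Let $X$ be an end whose vertices have outdegree at least $4$, and let $W$ be a set of vertices of indegree at least $4$. Suppose that every vertex of $X\cap W$ is inner or outer.
\begin{itemize}
\item[(i)] If $|X\setminus W|\le 1$, then $W$ contains a negative fragment $Y$ with $|Y|\le |X|$.
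\item[(ii)] If $X\subset W$, then $W$ contains a negative fragment $Y$ with $|Y|<|X|$.
\end{itemize}
\end{proposition}

\begin{proof}
In both parts we may assume that every negative fragment contained in $W$ has at least $|X|$ vertices. For each inner $v$, fix a $v$--trap $K_v\subset X$. For each outer $v$, fix a negative $v$--trap $L_v\subset W$ close to $X$.

Let $\mathcal A$ be the family of cells contained in $X$; it is nonempty. Let $\mathcal B$ be the family of negative cells contained in $W$ and close to $X$. By the degree assumptions, all these cells are proper. Hence $X\notin\mathcal A$, and every member of $\mathcal B$ meets $X$. An {\em entry} of $A\in\mathcal A$ is a vertex of $A$ with an in-neighbour in $X\setminus A$. We first establish four facts.

\medskip\noindent
(a) {\em Every $A\in\mathcal A$ has an entry, and no entry is inner.}

An entry exists because $X$ induces a strongly connected subgraph. If $v\in A$ is inner, then $A\cup K_v$ is a fragment by Lemma \ref{cell}(i), so it equals $X$. Thus $X\setminus A\subset K_v$, and $v$ is not an entry.

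\medskip\noindent
(b) {\em If $A\in\mathcal A$ contains an outer vertex $v$, then $|B|<|A|$ for some $B\in\mathcal B$.}

A negative fragment $Q\subset L_v$ would satisfy $|Q|=|N^-(Q)|-2<|X|$, so there is none. Apply Lemma \ref{cell}(ii) to a negative cell $B\subset L_v$.

\medskip\noindent
(c) {\em If $B\in\mathcal B$ contains an inner vertex $v$, then there is an $A\in\mathcal A$ with $|A|<|B|$, $|N(A)\setminus B|\le 2$ and $v\notin N(A)$.}

Take a cell $A\subset K_v$. Since $X$ is an end, $K_v\setminus\{v\}$ contains no fragment. Lemma \ref{cell}(ii), applied to $\Gamma^-$, gives the two inequalities. Every vertex of $N(A)$ has an in-neighbour in $A$, whereas $v$ has none.

\medskip\noindent
(d) {\em If $B\in\mathcal B$ contains an outer vertex $v$, then $Y_v=B\cup L_v$ is a negative fragment with $Y_v\subset W\cap N(X)$ and $|Y_v|=|X|$.}

By Lemma \ref{cell}(i), $d^-(Y_v)\le 2$. As $B$ and $L_v$ are close to $X$, we have $Y_v\subset N(X)$ and $|N^-(Y_v)|\le |X|+2<|V|$. So $Y_v$ is a negative fragment in $W$ with at most $|X|$ vertices, and hence with exactly $|X|$ vertices.

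\medskip
Suppose that (i) fails. By (d), all vertices of $B\cap X$ are inner, for every $B\in\mathcal B$. Call a member of $\mathcal A$ {\em exceptional} if it has no outer vertex. Let $A$ be exceptional. By (a), we have $X\setminus W=\{y\}$, where $y$ is the only entry of $A$. Then $\partial(X\setminus A)\subset\partial(X)\cup\{y\}$, so $X\setminus A$ contains a cell $A_0$. Since $y\notin A_0$, this cell is not exceptional. A second exceptional cell $A'$ would also contain $y$. We would get $d(A\cap A')\ge 4$, then $d(A\cup A')\le 2$ and $A\cup A'=X$. This gives $A_0\subset A'\setminus\{y\}$, against the minimality of $A'$.

Thus $\mathcal A$ has at most one exceptional member, and at least one member which is not exceptional. By (b), $\mathcal B\ne\emptyset$. Let $B$ be a smallest member of $\mathcal B$. For each $v\in B\cap X$, the cell $A$ given by (c) is exceptional, by (b). So it does not depend on $v$, and $N(A)$ is disjoint from $B\cap X$. It follows that
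$$5\le |N(A)|\le |N(A)\setminus B|+|B\setminus X|\le 3,$$
a contradiction. This proves (i).

Suppose now that $X\subset W$. By (a) and (b), there is a $B\in\mathcal B$ with $|B|<|A|$ for all $A\in\mathcal A$. By (c), every vertex of $B\cap X$ is outer.

We claim that the sets $Y_v$, for $v\in B\cap X$, are all equal. Assume that $Y_v\ne Y_w$. Their intersection contains $B$ and has fewer than $|X|$ vertices, so $d^-(Y_v\cap Y_w)\ge 3$. Lemma \ref{sub} gives $d^-(Y_v\cup Y_w)\le 1$. As this union lies in $N(X)$, we obtain $|V|=|X|+3$ from (\ref{two}). Then $V\setminus N^-(Y_v)$ consists of one vertex $x$, whose out-neighbours lie in $\partial^-(Y_v)$. Hence $d(x)=2$ and $Y_v=V\setminus N(x)$. The same holds for $Y_w$, and there is at most one vertex of outdegree $2$. This proves the claim.

Let $Y$ be the common value. A vertex $v\in B\cap X$ has no out-neighbour in $L_v$, and hence none in $Y\setminus B$. Therefore
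$$\partial(B\cap X)\subset (B\setminus X)\cup (N(X)\setminus Y).$$
The right-hand side has at most $1+2$ vertices. So $B\cap X$ contains a member of $\mathcal A$, contrary to the choice of $B$. This proves (ii).
\end{proof}

A vertex will be called {\em ordinary} if it is thin and has indegree and outdegree at least $4$.

\begin{corollary}\label{ord}
Let $X$ be an end whose vertices are ordinary. Then there is a vertex $t\notin X$ of indegree at most $3$ which has all its in-neighbours in $X$ and has an out-neighbour in $X$.
\end{corollary}

\begin{proof}
Let $T$ be the set of vertices outside $X$ having all their in-neighbours and at least one out-neighbour in $X$. Then $T\subset\partial(X)$. Suppose that all vertices of $T$ have indegree at least $4$, and put $W=X\cup T$.

Let $v\in X$ be a vertex which is not inner. By Lemma \ref{dich}, there is a negative $v$--trap $L$ close to $X$. If $L$ has a vertex $t\notin W$, then $t$ has no out-neighbour in $X$, and $L\setminus\{t\}\subset X$ is again a negative $v$--trap close to $X$. So $v$ is outer. By Proposition \ref{key}(ii), there is a negative end $Y\subset W$ with $|Y|<|X|$. Its vertices have indegree at least $4$. Hence $|Y|\ge 3$, and $Y$ meets $X$.

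Let us check that $Y$ is close to $X$. Put $Z=V\setminus N^-(Y)$, so that $d(Z)\le 2$ by (\ref{dual}). If $X\cap Z=\emptyset$, then $|N^-(Y)\setminus X|=|Y|+2-|X|\le 1$. Otherwise $X\cap Z$ is a nonempty proper subset of $X$. Then $d(X\cap Z)\ge 3$ and $d(X\cup Z)\le 1$, and (\ref{two}) gives the same inequality.

Take $v\in X\cap Y$ and apply Lemma \ref{dich} to $Y$ in $\Gamma^-$. Either $Y$ contains a negative $v$--trap, or there is a $v$--trap $K$ with $|N(K)\setminus Y|\le 1$. In the second case $K\subset N^-(Y)$, and so $|X\cup K|\le |X|+1\le |V|-2$. By (\ref{two}) and Lemma \ref{sub}, $X\cap K$ is a $v$--trap. Thus we may take $K\subset X$.

We may now apply Proposition \ref{key}(i) to $\Gamma^-$, with $(Y,X)$ in place of $(X,W)$. It shows that $X$ contains a fragment with at most $|Y|$ vertices. This is impossible, since $X$ is an end and $|Y|<|X|$.
\end{proof}

\section{An example of degree five}

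\begin{proposition}\label{example}
There is a $5$--regular graph on $38$ vertices in which $c(v)\le 4$ for every vertex $v$.
\end{proposition}

\begin{proof}
We first define a graph $\Phi$ on $19$ vertices. They are $y,z,a,u,e_1,e_2,b_1,b_2$ and the elements of
$$T=\{t_1,t_2,t_3\},\quad S=\{s_1,s_2\},\quad P=\{p_1,p_2,p_3,p_4\},\quad Q=\{q_1,q_2\}.$$
The arcs are given by the second column below. The third column lists the same arcs by their heads. We write $p_0=z$ and $p_5=a$.
$$
\begin{array}{c|l|l}
v & \mbox{out-neighbours} & \mbox{in-neighbours}\\ \hline
y & a,\ u,\ T & a,\ e_1,\ e_2,\ z\\
a & y,\ u,\ T & y,\ T,\ p_4\\
e_j & y,\ u,\ T & u,\ T,\ b_j\\
u & e_1,\ e_2,\ T & y,\ a,\ e_1,\ e_2,\ z\\
t_i & a,\ e_1,\ e_2,\ S & y,\ a,\ e_1,\ e_2,\ u\\
s_j & z,\ P & T,\ b_1,\ b_2\\
q_j & z,\ P & P,\ b_j\\
p_i & p_{i+1},\ b_1,\ b_2,\ Q & p_{i-1},\ S,\ Q\\
b_j & b_{3-j},\ q_j,\ e_j,\ S & b_{3-j},\ P\\
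z & p_1,\ y,\ u & S,\ Q
\end{array}
$$
All degrees are $5$, except that $d^-(y)=d^-(z)=4$ and $d(z)=3$. Cycles of length two whose vertices share a small boundary, such as $\{y,a\}$ and $\{b_1,b_2\}$, also occur in the examples of \cite{cwc}.

For each $v\neq z$, the next table gives a $v$--Moser set of $\Phi$ (sign $+$) or of $\Phi^-$ (sign $-$), with its boundary $C_v$ in that graph.
$$
\begin{array}{c|c|l|l}
v & \mbox{sign} & \mbox{Moser set} & C_v\\ \hline
y & - & y & a,\ e_1,\ e_2,\ z\\
u & - & y,\ u & a,\ e_1,\ e_2,\ z\\
t_i & - & y,\ u,\ t_i & a,\ e_1,\ e_2,\ z\\
a & + & a,\ u,\ e_1,\ e_2 & y,\ T\\
e_j & + & e_j,\ y,\ a & u,\ T\\
s_j & + & s_j,\ p_1,\ p_2,\ p_3,\ Q & z,\ p_4,\ b_1,\ b_2\\
q_j & - & q_j,\ b_1,\ b_2 & P\\
p_i & - & z,\ p_1,\ldots,p_i & S,\ Q\\
b_j & - & b_j,\ q_{3-j},\ z,\ P & b_{3-j},\ q_j,\ S
\end{array}
$$
In each row $|C_v|=4$, and $C_v$ meets every cycle of $\Phi$ through $v$.

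Take a disjoint copy $\Phi'$ of $\Phi$, whose vertices carry primes, and add the four arcs
$$(z,y'),\quad (z,z'),\quad (z',y),\quad (z',z).$$
The resulting graph is $5$--regular and has no loops or parallel arcs.

Let $v\ne z$ be a vertex of $\Phi$. A cycle through $v$ which is not contained in $\Phi$ leaves $\Phi$ exactly once, from $z$, and comes back at $y$. Replacing this part by the arc $(z,y)$ gives a cycle of $\Phi$ through $v$. So the original cycle meets $C_v$, and $c(v)\le 4$.

A cycle which leaves $z$ by the arc $(z,y')$ must pass through $z'$. Hence $\{p_1,y,u,z'\}$ meets every cycle through $z$, and $c(z)\le 4$. The vertices of $\Phi'$ are covered by symmetry.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Every $4$--regular graph has a vertex lying on four openly disjoint cycles.
\end{theorem}

\begin{proof}
Suppose that all vertices of a $4$--regular graph $\Delta$ are thin. As many arcs enter a set of vertices as leave it. So the components of $\Delta$ are strongly connected, and we may assume that $\Delta$ is strongly connected.

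Among the nonempty proper subsets $H$ of its vertex set with $d(H)=1$ or $d^-(H)=1$, choose one of least size. Such sets exist, since we may take the complement of a vertex. Reversing $\Delta$ if necessary, we may assume that $\partial(H)=\{z\}$. Note that $|H|\ge 4$. For $x\in H$, let $k(x)$ be the number of in-neighbours of $x$ outside $H$.

Let $\Gamma$ be the graph on $V=H\cup\{z\}$ whose arcs are the arcs of $\Delta$ with tail in $H$, together with the arcs $(z,x)$ for which $k(x)>0$. From now on, our notation refers to $\Gamma$. Counting the arcs of $\Delta$ that enter and leave $H$, we get
\begin{equation}\label{count}
1\le \sum_{x\in H}k(x)=d^-(z)\le 4 .
\end{equation}
Every $x\in H$ has outdegree $4$. Its indegree is $4$ if $k(x)\le 1$, and $5-k(x)$ otherwise.

Every $v\in H$ is thin in $\Gamma$. Indeed, in a family of openly disjoint cycles of $\Gamma$ through $v$, at most one cycle uses an arc $(z,x)$. Take a path of $\Delta$ from $z$ to an in-neighbour of $x$ outside $H$. This path avoids $H$, because $H$ can be left only through $z$. Using it to replace the arc $(z,x)$, we obtain as many openly disjoint cycles through $v$ in $\Delta$.

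The graph $\Gamma$ is $2$--connected. Otherwise, take a nonempty $X$ with $d(X)\le 1$ and $Y=V\setminus N(X)\ne\emptyset$. If $z\notin X$, then $X$ is a proper subset of $H$ and has the same boundary in $\Delta$. If $z\in X$, then $k$ vanishes on $Y$. So $Y$ is a proper subset of $H$ and has the same negative boundary in $\Delta$, of size at most one by (\ref{dual}). Both cases contradict the choice of $H$.

Only $z$ can have outdegree $2$, and by (\ref{count}) at most one vertex has indegree $2$. Thus the results of Section 4 apply to $\Gamma$ and to $\Gamma^-$.

\medskip\noindent
{\bf Case 1.} $d(z)=2$.

The set $V\setminus N(z)$ is a negative fragment, and its vertices are ordinary. Let $Y$ be a negative end contained in it. By Corollary \ref{ord} applied to $\Gamma^-$, some vertex of outdegree at most $3$ has all its out-neighbours in $Y$. This vertex can only be $z$, a contradiction.

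\medskip
We may now assume that $d(z)\ge 3$. By (\ref{count}), the nonzero values of $k$ are $1,1,1,1$, or $1,1,1$, or $2,1,1$. For the first pattern, all degrees are $4$ and only $z$ can fail to be thin. For the other two, $z$ is thin since $d(z)=3$, and exactly one vertex has indegree $3$. By Lemma \ref{three}, $\Gamma$ is not $3$--connected. Hence there is an end $X$, and by (\ref{dual}) there is a negative end $Y\subset V\setminus N(X)$.

\medskip\noindent
{\bf Case 2.} $k(x)\le 1$ for all $x\in H$.

All vertices of $H$ are ordinary. Corollary \ref{ord} gives two implications. If $z\notin X$, then all in-neighbours of $z$ and one of its out-neighbours lie in $X$. If $z\notin Y$, then all out-neighbours of $z$ lie in $Y$.

No arc goes from $X$ to $Y$. So the first implication excludes $z\in Y$, and the second excludes $z\in X$. Then both apply, and $z$ has an out-neighbour in $X\cap Y=\emptyset$, a contradiction.

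\medskip\noindent
{\bf Case 3.} $k(y)=2$ for some $y\in H$.

All vertices are thin, $(z,y)$ is an arc, and all degrees are $4$ except that $d(z)=d^-(y)=3$. We shall use only these properties and $2$--connectivity. They are preserved if we reverse $\Gamma$ and exchange $y$ with $z$.

Every end contains $y$ or $z$. Otherwise Corollary \ref{ord} applies to it with $t=y$, and the in-neighbour $z$ of $y$ lies in that end. The same holds for negative ends, by symmetry. Therefore the set $W=V\setminus\{y,z\}$ contains no negative fragment. If $z\in X$, then $y\in N(X)$ and $Y\subset W$, which is impossible. It follows that $y\in X$ and $z\in Y$.

If $z$ has an out-neighbour in $X\setminus\{y\}$, then it has two out-neighbours outside $Y$. In that event we reverse $\Gamma$, exchanging $y$ with $z$ and $X$ with $Y$. So we may assume that
\begin{equation}\label{alt}
\begin{array}{l}
\mbox{$y$ is the only out-neighbour of $z$ in $X$,}\\
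\mbox{or $y$ has at least two in-neighbours outside $X$.}
\end{array}
\end{equation}

Let $v\in X\setminus\{y\}$ be a vertex which is not inner. By Lemma \ref{dich}, there is a negative $v$--trap $L$ close to $X$. Since $L\subset N(X)$, we have $z\notin L$. If $y\notin L$, then $v$ is outer.

Suppose that $y\in L$. Then $N^-(L)\setminus X=\{z\}$. Hence $L\subset X$, and $z$ is the only in-neighbour of $y$ outside $X$. By (\ref{alt}), $z$ has no out-neighbour in $L\setminus\{y\}$. Thus
$$\partial^-(L\setminus\{y\})\subset (\partial^-(L)\setminus\{z\})\cup\{y\},$$
and $L\setminus\{y\}\subset W$ is a negative $v$--trap close to $X$. Again $v$ is outer.

As $X\setminus W=\{y\}$, Proposition \ref{key}(i) gives a negative fragment in $W$. This contradiction completes the proof.
\end{proof}

\begin{corollary}\label{seymour}
We have $c_4=c_5=4$. Moreover $c_r=r$ if and only if $r\le 4$.
\end{corollary}

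\begin{proof}
By K\H{o}nig's Theorem, an $(r+1)$--regular graph has a spanning $r$--regular subgraph. Hence $c_r\le c_{r+1}$. Theorem \ref{main} and Proposition \ref{example} give $4\le c_4\le c_5\le 4$.

We have $c_1=1$, $c_2=2$ by \cite{th1}, and $c_3=3$ by \cite{mader1}. The inequality $c_r<r$ is proved in \cite{cwc} for $r=6,7$ and in \cite{mader1} for $r\ge 8$.
\end{proof}

\begin{corollary}
For every $r\ge 4$, we have $4\le c_r\le 4\lceil r/5\rceil$.
\end{corollary}

\begin{proof}
Steiner \cite{steiner} proved that $c_{mr}\le m\,c_r$ for all positive integers $m$ and $r$. With $m=\lceil r/5\rceil$, monotonicity and Corollary \ref{seymour} give $4=c_4\le c_r\le c_{5m}\le 4m$.
\end{proof}

\end{document}
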